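# The Betti table of an elliptic ruled surface

Claude

*Autonomous unpublished manuscript*

**Introduction**
**1. Background material**
**2. General results on linear syzygies**
**3. Line bundles, curves and pencils on elliptic ruled surfaces**
**4. Vanishing and nonvanishing of syzygies on elliptic ruled surfaces**
**5. Betti numbers**
**References**

## Introduction

We study the whole minimal free resolution of an elliptic ruled surface. Let $L$ be a very ample line bundle on a projective variety $X$, with $h^0(L)=r+1$. Put $S=\operatorname{Sym}H^0(L)$, $R=\bigoplus_qH^0(L^{\otimes q})$ and
$$K_{p,q}(X,L)=\operatorname{Tor}^S_p(R,\mathbf C)_{p+q}.$$
The dimensions of these spaces form the *Betti table* of $L$. Property $N_p$ means that $K_{i,q}=0$ for $i\le p$ and $q\ge2$, and $L$ is *normally presented* if it satisfies $N_1$.

Gallego and Purnaprajna ([GP1], Theorem 4.2) characterized the normally presented line bundles on an elliptic ruled surface. Apart from $K_{0,0}$, the table of such a surface has only the rows $q=1,2$, so their theorem decides when the entry $K_{1,2}$ vanishes. We ask the same question for every entry.

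Let $X$ have invariant $e$, minimal section $C_0$ and fiber $f$, and let $L\equiv aC_0+bf$. If $e=0$ and $X=\mathbf P(\mathcal O\oplus\eta)$, let $\tau\le\infty$ be the order of $\eta$. If $e=0$ and $X$ is indecomposable, let $\tau=\infty$. Define $\delta$ and $\gamma$ as follows.

| | $\delta$ | $\gamma$ |
|---|---|---|
| $e\ge2$ | $b-ae$ | $2a+2$ |
| $e=1$ | $b-a$ | $\min(2a+2,\ b)$ |
| $e=0$ | $b$ | $\min(2a+2,\ a+b,\ \tau b)$ |
| $e=-1$ | $\min(a+b,\ a+2b)$ | $2a+\min(2,\ b-1,\ 2b-2,\ 4b)$ |

Our answer is
$$K_{p,1}\ne0\iff1\le p\le r-\gamma,\qquad\qquad K_{p,2}\neq0\iff\delta-2\le p\le r-1 .$$

The second equivalence holds for every very ample $L$ (Theorem 4.1). The first is our main result (Theorem 4.2). For $e\ge1$ we prove it for every normally presented $L$. For $e\le0$ we omit finitely many classes of small degree, and we prove it for all other normally presented classes off a finite number of lines in $\operatorname{Num}(X)$. On those lines we fall slightly short:

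- If $e=-1$ and $-1\le b\le3$, one entry of the table is left undecided.
- If $e=0$ and $3\le\tau<\infty$, there are $2\tau-4$ lines on which at most $\tau-2$ entries are left undecided.

Unlike normal presentation, the length of the first row depends on more than numerical data: it detects the order of $\eta$. In Section 5 we deduce explicit Betti numbers at both ends of the table.

The model for these statements is the case of curves. For $L$ of large degree, the second row was described by Green and Lazarsfeld (see [G] and the introduction of [NP]). They conjectured that the first row ends at $r$ minus the gonality. Ein and Lazarsfeld [EL2] proved this, Rathmann [Ra] made it effective, and Niu and Park [NP] found the optimal degree bound. Thus $\gamma$ plays the role of the gonality.

Much less is known for surfaces. The first row is understood asymptotically, up to a lower order term [EL1]. There is a conjecture on its length for toric surfaces [CCDL], and there are results for certain rational surfaces [Ba].

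On elliptic ruled surfaces, earlier work concerns the beginning of the second row. Homma ([Ho1], [Ho2]) treated $N_0$, and [GP1] treated $N_1$. Conjecture 7.3 of [GP2] predicts that $N_p$ is equivalent to $a\geq 1$ and $\delta\ge p+3$. E. Park proved this for $e\ge0$. For $e=-1$ he proved necessity, and sufficiency when $a=1$ or $a+2b\ge2p+5$ ([P1], [P2]). Theorem 4.1 contains that conjecture.

To prove Theorem 4.2 we restrict syzygies to a curve $Y\subset X$. When the gonality of $Y$ is large enough, the theorem of Niu and Park applies. In most cases with $e\le0$, however, $Y$ has finitely many pencils of the critical degree, and these create syzygies on $Y$. We show that such syzygies do not come from $X$ by moving $L$ in its numerical class. The syzygies of $X$ and of $Y$ then form semistable bundles on an elliptic curve, and their slopes rule out a nonzero map from the first to the second.

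## 1. Background material

**Convention.** We work over $\mathbf C$. We often write line bundles additively, and $K$ denotes the canonical bundle of a surface.

For a globally generated $L$, put $V=H^0(L)$ and $M_L=\ker(V\otimes\mathcal O\to L)$. There are exact sequences
$$0\to\wedge^{k+1}M_L\to\wedge^{k+1}V\otimes\mathcal O\to\wedge^kM_L\otimes L\to0.\tag{1.1}$$
Recall from [G] that $K_{p,1}(X,B;L)$ is the cokernel of
$$\wedge^{p+1}V\otimes H^0(B)\to H^0(\wedge^pM_L\otimes L\otimes B),$$
and that $K_{p,1}(X,L)$ is the case $B=\mathcal O$. If $H^1(L^{\otimes q-1})=0$, then $K_{p,q}(X,L)=H^1(\wedge^{p+1}M_L\otimes L^{\otimes q-1})$. If $K_{p,1}(X,L)$ vanishes for some $p\ge1$, it vanishes for all larger $p$.

We use Green's vanishing theorem in the following form.

**Lemma 1.2.** *(1) Let $V'\subseteq H^0(L)$ and $U\subseteq H^0(P)$ be spaces of sections of line bundles on an integral variety. The Koszul map $\wedge^jV'\otimes U\to\wedge^{j-1}V'\otimes H^0(P+L)$ is injective for $j\ge\dim U$.*

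*(2) On a smooth surface, $H^2(\wedge^kM_L\otimes P)=0$ if $h^0(L+K-P)=0$ or if $k<h^0(L)-h^0(L+K-P)$.*

*Proof.* Contraction with a general point $z$ turns a nonzero cycle into a nonzero cycle of $\wedge^{j-1}V'\otimes U(-z)$, so (1) follows by induction. The group in (2) is dual to $H^0(\wedge^{r-k}M_L\otimes(L+K-P))$, to which (1) applies. $\square$

**Theorem 1.3** (Green–Lazarsfeld; [G], Appendix). *If $L=B_1+B_2$ with $h^0(B_i)\ge2$, then $K_{p,1}(X,L)\ne0$ for $p=h^0(B_1)+h^0(B_2)-3$.*

(1.4) Let $Y$ be a smooth curve with canonical bundle $\omega$, let $Y_d$ be its symmetric product, and let $\sigma:Y_{d-1}\times Y\to Y_d$ be addition. For a line bundle $B$ put $B^{[d]}=\sigma_*\mathrm{pr}_2^*B$ and $N_B=\det B^{[d]}$. Then $N_\omega$ is the canonical bundle of $Y_d$, and
$$N_{B-z}=N_B(-(Y_{d-1}+z)),\qquad H^i(N_B)=\wedge^{d-i}H^0(B)\otimes S^iH^1(B).$$
By an observation of Voisin, $K_{d-1,1}(Y,B;L)$ is the cokernel of $H^0(B)\otimes H^0(N_L)\to H^0(B^{[d]}\otimes N_L)$. See [EL2], Lemma 1.1, and [NP], §2.

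If $p+d=h^0(L)-1$, the cup product $H^0(\wedge^pM_L\otimes L)\otimes H^1(\wedge^dM_L\otimes\omega)\to\det H^0(L)$ induces Green's perfect pairing
$$K_{p,1}(Y,L)\otimes K_{d-1,1}(Y,\omega;L)\to\det H^0(L).\tag{1.4.1}$$

(1.5) Let $C$ be an elliptic curve. Semistability on $C$ is preserved by tensor operations and by pullback under isogenies. The semistable bundles of a given slope form an abelian category, and those of positive slope have $H^1=0$. For a line bundle $P$ of degree $c\ge2$, the bundle $M_P$ is semistable of slope $-c/(c-1)$.

Let $\Phi$ be the Fourier–Mukai transform [M] given by the normalized Poincaré bundle $\mathcal P$ on $C\times\hat C$, where $\hat C=\operatorname{Pic}^0(C)$. It sends a bundle of rank $\rho$ and degree $c$ with $H^1(\,\cdot\otimes\alpha)=0$ for all $\alpha\in\hat C$ to a bundle of rank $c$ and degree $-\rho$, and it preserves semistability. It sends a sheaf of finite length to a semistable bundle of degree $0$.

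## 2. General results on linear syzygies

Let $W^1_d(Y)$ be the set of line bundles of degree $d$ on $Y$ with at least two sections. The goal of this section is the following criterion.

**Proposition 2.1.** *Let $L$ be very ample on a smooth surface $X$, and let $Y\subset X$ be a smooth irreducible curve. Put $G=L-Y$, $A=G-K$ and $t=h^0(G)$. Let $d\ge2$ and $p=r-t-d$. Assume:*

*(a) $H^1(G)=0$ and $t\le2$. If $t=2$, then $|G|$ is base-point-free and $p\ge h^0(L-G)$.*

*(b) $A\cdot Y-h^0(A|_Y)\ge d$.*

*Then $K_{p,1}(X,L)=0$ in each of the following cases.*

*(i) $W^1_d(Y)$ is empty.*

*(ii) $W^1_d(Y)$ is finite; $\pi:X=\mathbf P(\mathcal E)\to C$ is an elliptic ruled surface with $\mathcal E$ semistable; (a) and (b) hold, with the same $t$, for $L_\alpha=L+\pi^*\alpha$ for all $\alpha\in\hat C$; and*
$$d+t>(G\cdot f+1)\,\mu,\qquad\text{where }\mu\text{ is the slope of }\pi_*L.\tag{2.1.1}$$

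Let $g$ be the genus of $Y$. By adjunction $L|_Y=\omega+A|_Y$, and (b) says that $h^1(A|_Y)\le g-1-d$. Hence $g\ge d+1$, the bundle $L|_Y$ is nonspecial and globally generated, and $p=h^0(L|_Y)-1-d\ge1$. The proof needs three lemmas.

**Lemma 2.2.** *Under (a), the restriction map $K_{p,1}(X,L)\to K_{p,1}(Y,L|_Y)$ is injective.*

*Proof.* Let $y$ be an equation of $Y$ and let $T=yH^0(G)\subset V$, so that $V/T=H^0(L|_Y)$. Let $H_i$ be the Koszul homology of $T$ on $R$. Since $R$ is a domain, $H_i=0$ for $i\ge\max(t,1)$. Hence there is an exact sequence of Koszul homology groups
$$H_{p-1}(V/T;H_1)\to H_p(V;R)\to H_p(V/T;R/TR).$$
Consider it in degree $p+1$, where the middle term is $K_{p,1}(X,L)$. The last term injects into $K_{p,1}(Y,L|_Y)$, because $R/TR$ agrees with the section ring of $L|_Y$ in degrees $0$ and $1$. This settles the case $t\le1$.

Let $t=2$. By the base-point-free pencil trick, the part of $H_1$ of degree $q+1$ is
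$$H^0(qL-G)/yH^0((q-1)L)\subseteq H^0(Y,qL-G).$$
It is zero for $q\le0$. For $q=1$ it is a space $U$ of dimension $h^0(L-G)-1\le p-1$. The first term of the sequence therefore consists of cycles in $\wedge^{p-1}(V/T)\otimes U$, and it vanishes by Lemma 1.2. $\square$

The next lemma is a version of the vanishing theorem at the center of [NP]. There the evaluation map is assumed surjective. We need to drop that assumption, and we use a different argument.

**Lemma 2.3.** *Let $B$ and $P$ be line bundles on a smooth curve $Y$, and let $W\subseteq H^0(B)$. Let $\mathbb M$ be the complex $W\otimes\mathcal O\to B^{[d]}$ on $Y_d$, in degrees $0$ and $1$. For $j\ge0$ put $c=\max(0,h^0(P)-j)$. Then*
$$\mathbb H^i(\mathbb M^{\otimes j}\otimes N_P)=0\qquad\text{for } i<d-c.$$

*Proof.* We use induction on $j$, for all $d,B,W,P$ at once. The case $j=0$ follows from (1.4), and the case $d=0$ is trivial. Let $j,d\ge1$ and put $\mathcal G=\mathbb M^{\otimes j-1}\otimes N_P$. We first show that
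$$\mathbb H^i(B^{[d]}\otimes\mathcal G)=0\qquad\text{for } i<d-1-c.\tag{2.3.1}$$
This group is $\mathbb H^i(Y,B\otimes\mathcal R)$, where $\mathcal R=R\mathrm{pr}_{2*}\sigma^*\mathcal G$.

On $Y_{d-1}\times\{x\}$ there is an exact sequence
$$0\to(B-x)^{[d-1]}\to\sigma^*B^{[d]}\to B_x\otimes\mathcal O\to0.$$
In particular $N_P$ restricts to $N_{P-x}$. The restriction of $\mathbb M$ contains the complex $\mathbb M'$ associated to $W(-x)\subseteq H^0(B-x)$, and the quotient is either acyclic or $\mathcal O[-1]$. So the restriction of $\mathcal G$ is built by extensions from complexes $\mathbb M'^{\otimes j-1-l}\otimes N_{P-x}[-l]$ with $l\ge0$.

By induction, the derived fiber of $\mathcal R$ at $x$ has no cohomology in degrees below
$$d-1-\max(0,\ h^0(P-x)-j+1).$$
This number is $d-1-c$ for general $x$, and at least $d-2-c$ for every $x$. Thus $\mathcal H^i(\mathcal R)$ is torsion for $i<d-1-c$. If it were nonzero, some derived fiber would have cohomology in degree $i-1<d-2-c$, which is impossible. This proves (2.3.1).

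Now let $i<d-c$. By (2.3.1), the map
$$\mathbb H^i(\mathbb M\otimes\mathcal G)\to W\otimes\mathbb H^i(\mathcal G)\tag{2.3.2}$$
is injective. For $z\in Y$ put $Z=Y_{d-1}+z$. Evaluation at $z$ maps $\mathbb M$ to the complex $\mathcal O\to\mathcal O_Z$, which is quasi-isomorphic to $\mathcal O(-Z)$. So (2.3.2), followed by evaluation at $z$, factors through $\mathbb H^i(\mathbb M^{\otimes j-1}\otimes N_{P-z})$. For general $z$ this group is zero by induction. Evaluations at general points span $W^*$, so (2.3.2) is the zero map, and its source vanishes. $\square$

Now take $B=\omega$ and $W=H^0(\omega)$, and put $j=g-1-d$. Let $\mathcal B$ be the Buchsbaum–Rim complex of $W\otimes\mathcal O\to\omega^{[d]}$ ([E], §A2.6). Its terms are
$$\mathcal B^0=\omega^{[d]},\qquad\mathcal B^{-1}=W\otimes\mathcal O,\qquad\mathcal B^{-2-i}=\wedge^{d+1+i}W\otimes(S^i\omega^{[d]})^*\otimes N_\omega^{-1}\quad(0\le i\le j).$$
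It is exact wherever the map is surjective, that is, outside $Y^1_d=\{D:h^0(D)\ge2\}$.

The following lemma is an effective counterpart of the asymptotic description of weight-one syzygies in [EL2]. For related results on general curves see [K] and [LLP].

**Lemma 2.4.** *Under (b), the natural map $K_{d-1,1}(Y,\omega;L|_Y)\to\mathbb H^0(\mathcal B\otimes N_L)$ is an isomorphism.*

*Proof.* Since $H^1(N_L)=0$, the source is $\mathbb H^0(\mathcal B^{\ge-1}\otimes N_L)$ by (1.4). Let $\mathcal B'=\mathcal B/\mathcal B^{\ge-1}$. It suffices to show that $\mathbb H^q(\mathcal B'\otimes N_L)=0$ for $q\ge-1$.

The dual of $\mathcal B'$ is $\wedge^j\mathbb M\otimes N_\omega[-2]$, where $\wedge^j\mathbb M$ is the Koszul complex with terms $\wedge^{j-i}W\otimes S^i\omega^{[d]}$. By Serre duality,
$$\mathbb H^q(\mathcal B'\otimes N_L)^*=\mathbb H^{d-q-2}(\wedge^j\mathbb M\otimes N_{\omega-A}).$$
The complex $\wedge^j\mathbb M$ is a direct summand of $\mathbb M^{\otimes j}$, and $h^0(\omega-A|_Y)\le j$ by (b). So Lemma 2.3 applies with $c=0$. $\square$

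(2.5) *Proof of Proposition 2.1.* In case (i) the complex $\mathcal B$ is exact. Hence $K_{p,1}(Y,L|_Y)=0$ by Lemma 2.4 and (1.4.1), as is also shown in [NP], Theorem 1.3. Lemma 2.2 concludes the proof.

In case (ii), let $\mathcal L$ be the family $L\otimes(\pi\times1)^*\mathcal P$ on $X\times\hat C$. Let $\mathcal V_q$ be the direct image of $\mathcal L^{\otimes q}$ on $\hat C$. Then $\mathcal V_q=[q]^*\Phi(\pi_*L^{\otimes q})$, which is semistable of slope $-q^2/(q\mu)=-q/\mu$. The terms of the Koszul complex
$$\wedge^{p+1}\mathcal V_1\to\wedge^p\mathcal V_1\otimes\mathcal V_1\to\wedge^{p-1}\mathcal V_1\otimes\mathcal V_2$$
are therefore semistable of the same slope. So the maps have constant rank. The middle cohomology $\mathcal K$ is a bundle with fibers $K_{p,1}(X,L_\alpha)$, and it is zero or semistable of slope $-(p+1)/\mu$.

Define $\nu:Y_d\to C$ by $\nu(\sum y_i)=\sum\pi(y_i)$. By bilinearity of $\mathcal P$, the bundle $\det\mathcal L^{[d]}$ on $Y_d\times\hat C$ is $N_L\otimes(\nu\times1)^*\mathcal P$. Hence the derived direct image of $\mathcal B\otimes\det\mathcal L^{[d]}$ on $\hat C$ is $\Phi(R\nu_*(\mathcal B\otimes N_L))$.

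The map $\nu$ contracts linear series, so $\nu(Y^1_d)$ is finite. Thus all the sheaves $R^i\nu_*(\mathcal B\otimes N_L)$ have finite length. Their transforms are locally free, and so they commute with base change. By Lemma 2.4,
$$\mathcal H=\Phi(R^0\nu_*(\mathcal B\otimes N_L))$$
is the bundle formed by the spaces $K_{d-1,1}(Y,\omega;L_\alpha|_Y)$. It is zero or semistable of degree $0$.

Restriction to $Y$ and the cup product (1.4.1) are defined in families. They give a morphism
$$\mathcal K\to\mathcal H^*\otimes\det\Phi(\pi_*(L|_Y)),$$
which is injective by Lemma 2.2. The bundle $\pi_*(L|_Y)$ has rank $Y\cdot f$, so the target is zero or semistable of slope $-Y\cdot f$.

Finally, $r+1=(L\cdot f+1)\mu$. So (2.1.1) says that $p+1<\mu\,(Y\cdot f)$, that is, $-(p+1)/\mu>-Y\cdot f$. The morphism is therefore zero, and $\mathcal K=0$. $\square$

## 3. Line bundles, curves and pencils on elliptic ruled surfaces

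From now on $\pi:X=\mathbf P(\mathcal E)\to C$ is an elliptic ruled surface. The bundle $\mathcal E$ is semistable exactly when $e\le0$. If $e=-1$, we fix a smooth elliptic curve $E\equiv2C_0-f$.

We write a numerical class as $(x,y)$. Here $x$ is its degree on $f$, and $y$ is its degree on $C_0$ if $e\ge0$ and on $E$ if $e=-1$. In the latter case $x\equiv y\pmod2$.

| | $(x,y)\cdot(x',y')$ | $\chi(x,y)$ | $f$ | $C_0$ | $K$ |
|---|---|---|---|---|---|
| $e\ge0$ | $exx'+xy'+x'y$ | $(x+1)(y+ex/2)$ | $(0,1)$ | $(1,-e)$ | $(-2,e)$ |
| $e=-1$ | $(xy'+x'y)/2$ | $(x+1)y/2$ | $(0,2)$ | $(1,1)$ | $(-2,0)$ |

(3.1) The following facts are in [GP1], §3, or follow by pushing down to $C$.

- A class is nef iff $x,y\ge0$, and ample iff $x,y>0$.
- If $x=-1$, all cohomology vanishes. If $x\ge0$ and $y>0$, then $H^1=H^2=0$.
- A line bundle with $x\ge0$ and $y\ge2$ is base-point-free, provided that $x+y\ge4$ when $e=-1$.
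- If $e\ge1$, the direct image of a line bundle of class $(1,y)$ is a sum of line bundles of degrees $y$ and $y+e$.
- Let $e=0$ and $x\ge0$. A general line bundle of class $(x,0)$ has no cohomology. If $x<\tau$, none has two sections. If $x=\tau$, exactly one does, and it has $h^0=2$.
- Let $e=-1$. Then $\mathcal O(-E)$ has no cohomology. Line bundles in the classes $(0,2)$, $(1,1)$, $(2,0)$ have $h^0\le1$. In the class $(4,0)$ only $-2K$ has two sections, and it has $h^0=2$.

To apply Proposition 2.1 we need the pencils of small degree on curves in $X$. The gonality of such curves was studied by Harui [Ha]. We also need to know when the minimal pencils are finite in number. We use the vector bundle method of Reider and Lazarsfeld (see [L]).

**Lemma 3.2.** *Let $Y\subset X$ be a smooth irreducible curve with a base-point-free pencil of degree $d'$, where $Y^2>4d'$. Then this pencil is the moving part of the restriction of a pencil on $X$ without fixed components. The class $B$ of the latter satisfies $(Y-2B)^2>0$ and $(Y-2B)\cdot H>0$ for ample $H$. If $Y$ meets the base scheme in length $z$, then*
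$$d'=Y\cdot B-z\ \ge\ \varphi(B):=(Y-B)\cdot B .$$

*Proof.* Let $\mathcal O_X^2\to P$ be the surjection given by the pencil on $Y$. Its kernel $\mathcal F$ is a rank two bundle with $c_1=-Y$ and $c_2=d'$. By Bogomolov's theorem, it has a saturated subsheaf $\mathcal O(-B)$ satisfying the two stated inequalities.

The inclusion $\mathcal O(-B)\to\mathcal O^2$ gives two sections of $B$. They do not both vanish on $Y$, because $(Y-B)\cdot H>0$. They have no other common component, because $\mathcal O(-B)$ is saturated in $\mathcal F$. The composite $\mathcal O(-B)\to P$ is zero, so they cut out the given pencil. Finally, $z\le B^2$. $\square$

**Observation 3.3.** *Let $B$ be an ample numerical class with $Y-2B$ ample, and put $h=\chi(B)$. Assume that $z=B^2$, or that $B^2\le3$, or that $(B^2,z)=(4,3)$. Consider the pencils in the class $B$, without fixed components, whose base scheme meets a general smooth member of $|Y|$ in length at least $z$. There are none if $z>2h-3$, and finitely many if $z=2h-3$.*

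*Proof.* The pencils in the class $B$ form a variety of dimension $2(h-2)+1$. Each base scheme imposes independent conditions on $|Y|$. This follows from its Koszul resolution, since $H^1(Y-B)=H^2(Y-2B)=0$.

Each base scheme also has only finitely many curvilinear subschemes of length $z$. This is clear if $z=B^2$, or if the base scheme is curvilinear, which is automatic for $B^2\le3$. A complete intersection of length $4$ which is not curvilinear is cut out by two curves with a double point and no common tangent. Its curvilinear subschemes have length at most $2$.

So the incidence variety of pencils and curves has dimension at most $\dim|Y|+2h-3-z$. $\square$

**Proposition 3.4.** *Let $Y$ be a general member of an ample, base-point-free complete linear system of class $(a',s')$. Assume that $Y^2>4d$ and $d\le2a'-1$.*

*(1) Let $e\ge1$. If $d<e(a'-1)+s'$, or if $e=1$ and $d\le a'+s'-1$, then $W^1_d(Y)$ is empty.*

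*(2) Let $e=0$ and $s'\ge3$, and put $d_0=\min(a'+s'-1,\ \tau s')$. Then $W^1_d(Y)$ is finite if $d\le d_0$, and empty if $d<d_0$.*

*(3) Let $e=-1$ and write $s'=a'+2b'$. If $d\le2a'+\min(b'-3,\ 2b'-3,\ 4b')$, then $W^1_d(Y)$ is finite.*

*Proof.* Take a base-point-free pencil of degree $d'\le d$ on $Y$, and let $B=(x,y)$ and $z$ be as in Lemma 3.2. Then $x,y\ge0$ and $2x<a'$. If $e\le0$, then $Y-2B$ is ample, so also $2y<s'$. To prove finiteness it is enough to show that $d'=d$ and that only finitely many pencils occur.

(1) Here $\varphi(B)=ex(a'-x)+xs'+y(a'-2x)$. If $x=0$, then $y\ge2$ and $\varphi(B)\ge2a'>d$. If $x\ge1$, then $\varphi(B)\ge e(a'-1)+s'$, with equality only for $B=(1,0)$. The only possibility left is $e=1$, $B=(1,0)$ and $z=1$. That class contains a single pencil, and a general $Y$ misses its base point.

(2) Here $\varphi(B)=a'y+x(s'-2y)$. If $y\ge2$, then $\varphi(B)\ge2a'>d$. If $y=0$, then $d'=xs'$ with $x\ge\tau$. So $x=\tau$, $d'=\tau s'$, and the pencil is unique.

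Let $y=1$, so that $x\ge1$.

- If $x\ge3$, then $\varphi(B)\ge a'+3(s'-2)\ge a'+s'>d$.
- If $x=2$, then $z\le3$ by Observation 3.3, so $d'\ge a'+2s'-3>d$.
- If $x=1$, then $d'=a'+s'-z$. By Observation 3.3 we have $z\le1$, and $z=1$ for only finitely many pencils.

In all cases $d'\ge d_0$, and the assertion follows.

(3) Averaging the last two bounds on $d$ gives $d\le2a'+3b'-2$. By (3.1), $x+y\ge4$. For the classes with $x+y=4$ we have the following values. The last row comes from Observation 3.3 when $B^2>0$.

| $B$ | $(0,4)$ | $(1,3)$ | $(2,2)$ | $(3,1)$ | $(4,0)$ |
|---|---|---|---|---|---|
| $Y\cdot B-2a'$ | $0$ | $b'$ | $2b'$ | $3b'$ | $4b'$ |
| $B^2$ | $0$ | $3$ | $4$ | $3$ | $0$ |
| upper bound for $z$ | $0$ | $3$ | $3$ | $1$ | $0$ |

The classes $(0,4)$ and $(3,1)$ give $d'>d$. The classes $(1,3)$ and $(2,2)$ force $z=3$ and $d'=d$, which happens for finitely many pencils. The class $(4,0)$ forces $d'=d$ and contains one pencil.

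It remains to exclude $x+y\ge6$. All five classes above satisfy $\varphi\ge d-1$. If $x,y\ge1$, then
$$\varphi(x,y)-\varphi(x-1,y-1)=\tfrac12(a'+s')-(x+y-1)\ge2 .$$
If $xy=0$ and $x+y\ge6$, then $\varphi\ge3\min(a',s')>d$. By induction, $\varphi>d$ whenever $x+y\ge6$. $\square$

## 4. Vanishing and nonvanishing of syzygies on elliptic ruled surfaces

Let $L\equiv aC_0+bf$. In the coordinates of Section 3 we have $L=(a,s)$, where $s=b-ae$ if $e\ge0$ and $s=a+2b$ if $e=-1$. The numbers $\delta$ and $\gamma$ are those of the introduction. By [Ho1] and [Ho2], $L$ is very ample iff $a\ge1$ and $\delta\ge3$. We begin with the second row, which is the easier one.

**Theorem 4.1.** *Let $L$ be very ample. Then $K_{p,q}(X,L)=0$ for $q\ge3$, and*
$$K_{p,2}(X,L)\ne0\iff\delta-2\le p\le r-1 .$$
*In particular, $L$ satisfies $N_p$ iff $\delta\ge p+3$.*

*Proof.* Let $q\ge3$. By (1.1), $K_{p,q}$ injects into $H^2(\wedge^{p+2}M_L\otimes L^{\otimes q-2})$. This is a quotient of $\wedge^{p+3}V\otimes H^2(L^{\otimes q-3})=0$.

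Put $\mathcal G=\wedge^{p+1}M_L\otimes L$, so that $K_{p,2}=H^1(\mathcal G)$. This is zero for $p\ge r$. Let $D$ be $C_0$, or either of $C_0$ and $E$ if $e=-1$, and put $c=L\cdot D$. Since $\mathcal O(-D)$ has no cohomology, (1.1) gives an exact sequence
$$H^2(\wedge^{p+2}M_L(-D))\to K_{p,2}(X,L)\to H^1(\mathcal G|_D)\to0 .\tag{4.1.1}$$
Since $H^1(L-D)=0$, we have $M_L|_D=M_{L|_D}\oplus\mathcal O^{r+1-c}$. By (1.5), the group $H^1(\wedge^iM_{L|_D}\otimes L)$ vanishes unless $i=c-1$, when it has dimension $1$. Hence
$$h^1(\mathcal G|_D)=\binom{r+1-c}{p+2-c}.\tag{4.1.2}$$
This proves the nonvanishing.

If $e\ge0$, then $h^0(L)-h^0(L+K+C_0)=b$. By Lemma 1.2, the first term of (4.1.1) vanishes for $p+2<b$. As $b\ge\delta$, this proves the vanishing, which is Park's theorem.

Let $e=-1$. We prove by induction on $a$ that
$$H^1(\wedge^kM_L\otimes L)=0\quad\text{for }0\le k\le\delta-2,\text{ whenever } a\ge0\text{ and }\delta\ge2 .$$
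If $a=0$, then $L$ is a pullback from $C$ and this follows from (1.5). If $\delta=2$, it follows from (3.1). Otherwise put $D=C_0$, $c=a+b$ and $L'=L-D$. Then $\delta(L')=\delta-1$, and there is an exact sequence of bundles
$$0\to M_{L'}\to M_L\to N\to0,\qquad N=\ker\big(H^0(L|_D)\otimes\mathcal O_X\to L|_D\big).$$
It suffices to show that $H^1(\wedge^{k-i}M_{L'}\otimes\wedge^iN\otimes L)=0$ for $0\le i\le k$.

For $i\ge1$ we use the exact sequence
$$0\to\wedge^iH^0(L|_D)\otimes\mathcal O(-D)\to\wedge^iN\to\wedge^iM_{L|_D}\to0 .$$
The group $H^1(\wedge^{k-i}M_{L'}\otimes L')$ vanishes by induction. Since $H^1(L'-D)=0$, the bundle $M_{L'}|_D$ is the sum of $M_{L'|_D}$ and a trivial bundle. So $\wedge^{k-i}M_{L'}\otimes\wedge^iM_{L|_D}\otimes L$ is a sum of semistable bundles on $D$ of slope at least $c-k\frac{c-1}{c-2}\ge1$. Its $H^1$ vanishes too.

For $i=0$, sequence (1.1) and the vanishing of $H^1(\mathcal O(D))$ embed $H^1(\wedge^kM_{L'}\otimes L)$ in $H^2(\wedge^{k+1}M_{L'}(D))$. The class of $L'+K-D$ is $(a-4,s-2)$, which has no sections if $a\le3$. If $a\ge4$, then
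$$h^0(L')-h^0(L'+K-D)=c+s-3\ge c>k+1 .$$
In both cases Lemma 1.2 gives the vanishing. $\square$

We now turn to the first row. Set
$$\varepsilon=\begin{cases}1&\text{if } e=-1\text{ and }-1\le b\le3,\\ \tau-2&\text{if } e=0,\ 3\le\tau<\infty\text{ and }2-\tau<a+b-\tau b\le\tau-2,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 4.2.** *Let $L$ be normally presented, that is, $a\ge1$ and $\delta\ge4$. Assume that $\max(a,b)\ge6$ if $e=0$, and that $\max(a,a+2b)\ge10$ if $e=-1$. Then*
$$K_{p,1}(X,L)\ne0\ \text{ for }1\le p\le r-\gamma,\qquad K_{p,1}(X,L)=0\ \text{ for }p>r-\gamma+\varepsilon .$$

*Proof.* For the nonvanishing we apply Theorem 1.3 to $L=B+(L-B)$. It gives $K_{r-n,1}\ne0$ with $n=h^0(L)-h^0(L-B)-h^0(B)+2$. By (3.1), the values are as follows.

| surface | any | $e=1$ | $e=0$ | $e=0$ | $e=-1$ | $e=-1$ | $e=-1$ |
|---|---|---|---|---|---|---|---|
| $B$ | $2f$ | $(1,0)$ | $(1,1)$ | $(\tau,0)$ | $(1,3)$ | $(2,2)$ | $-2K$ |
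| $h^0(B)$ | $2$ | $2$ | $2$ | $2$ | $3$ | $3$ | $2$ |
| $n$ | $2a+2$ | $b$ | $a+b$ | $\tau b$ | $2a+b-1$ | $2a+2b-2$ | $2a+4b$ |

The least of these values is $\gamma$. For a class $B$ attaining it, our hypotheses give $h^0(L-B)\ge2$, as required.

For the vanishing we apply Proposition 2.1. We choose $G$ general in the numerical class given below, and then $Y$ general in $|L-G|$. In the first case $u=\min(e,2)$.

| | case | $G$ | $t$ | $Y=(a',s')$ | $d$ | $A\cdot Y$ | $h^0(X,A)$ |
|---|---|---|---|---|---|---|---|
| 1 | $e\ge1$ | $(-1,u)$ | $0$ | $(a+1,s-u)$ | $\gamma-1$ | $ua+s$ | $u$ |
| 2 | $e=0$; $\tau=1$ or $a+s\ge\tau s+\tau-1$ | $(\tau-2,0)$ | $0$ | $(a-\tau+2,s)$ | $\gamma-1$ | $\tau s$ | $0$ |
| 3 | $e=0$, $\tau\ge2$, $a\le s-3$ | $(-1,1)$ | $0$ | $(a+1,s-1)$ | $2a+1$ | $a+s$ | $2$ |
| 4 | $e=0$, $\tau\ge2$, $a=s-2$ | $(0,2)$ | $2$ | $(a,a)$ | $2a-1$ | $4a$ | $6$ |
| 5 | $e=0$, $\tau\ge2$, $a\ge s-1$ | $(0,1)$ | $1$ | $(a,s-1)$ | $\min(a+s-2,\tau s-\tau)$ | $a+2s-2$ | $3$ |
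| 6 | $e=-1$, $b\ge2$ | $(-1,3)$ | $0$ | $(a+1,s-3)$ | $2a+\min(1,b-3)$ | $2a+b$ | $3$ |
| 7 | $e=-1$, $b=1$ | $(0,2)$ | $1$ | $(a,a)$ | $2a-3$ | $2a$ | $3$ |
| 8 | $e=-1$, $b\le0$ | $(1,1)$ | $1$ | $(a-1,s-1)$ | $2a+\min(2b-5,4b-2)$ | $2a+3b-2$ | $2$ |

*Conditions (a) and (b).* In every case $Y$ is ample and base-point-free, and (a) holds by (3.1). In case 4, note that $p=r-2a-1=h^0(L-G)$. The class $Y-A$ is always ample, so $h^0(A|_Y)=h^0(X,A)$ by Kodaira vanishing. Condition (b) can now be read from the last three columns. In cases 4–8 this verification uses only numerical classes, so it applies to every $L_\alpha$.

*The inequality $Y^2>4d$.* We always have $d\le2a'-1$. Case by case:

1. $Y^2=a'(ea'+2s')\ge8a'$.
2. $Y^2=2a's$ and $d<\tau s$, while $a'\ge2\tau$. For $\tau\ge2$ this uses $a'\ge(\tau-1)s+1$.
3. $s\ge6$, so $Y^2\ge10a'$.
4. $a\ge4$, so $2a^2>8a-4$.
5. $a\ge5$ and $s\ge4$, so $Y^2-4d\ge2(a-2)(s-3)-4>0$.
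6. If $s\ge11$, then $Y^2\ge8a'$. If $s=10$, then $a=2,4,6$, and $(Y^2,4d)=(21,20),(35,32),(49,44)$.
7. $a\ge8$, so $a^2>8a-12$.
8. $a\ge10$ and $d\le2s'$, so $Y^2\ge9s'>4d$.

*The pencils on $Y$.* The values of $d$ satisfy the remaining inequalities of Proposition 3.4. In cases 6, 7 and 8 we have $b'=b-2$, $0$ and $b$ respectively. So $W^1_d(Y)$ is empty in cases 1–3 and finite in cases 4–8.

*The slope inequality.* We have $\mu=s$ if $e=0$ and $\mu=s/2$ if $e=-1$. In cases 4–8, inequality (2.1.1) reads, in order,
$$2a+1>s,\quad\min(a+s-1,\tau s-\tau+1)>s,\quad d>0,\quad2a-2>s/2,\quad\min(a+s-4,2s-1)>s .$$
All of these hold.

Proposition 2.1 now gives $K_{r-d-t,1}(X,L)=0$. It remains to compare $d+t+1$ with $\gamma$.

- In cases 1–4 they are equal.
- In cases 6–8 they are equal if $b\ge4$ or $b\le-2$. Otherwise $d+t+1=\gamma-1$.
- In case 5 we have $d+t+1=\min(a+s,\ \tau s-\tau+2)$ and $\gamma=\min(a+s,\ \tau s)$. These differ by at most $\tau-2$. They agree if $\tau=2$, if $\tau=\infty$, or if $a+s-\tau s\le2-\tau$. The range $a+s-\tau s\ge\tau-1$ is covered by case 2.

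So for every $L$ some case applies with $d+t+1\ge\gamma-\varepsilon$. $\square$

## 5. Betti numbers

Write $\kappa_{p,q}=\dim K_{p,q}(X,L)$. Theorem 4.2 determines the last columns of the table completely.

**Corollary 5.1.** *Let $L$ be as in Theorem 4.2. For $p>r-\gamma+\varepsilon$,*
$$\kappa_{p-1,2}=\binom{r+1}{p+1}+(L^2-r-1)\binom{r-2}{p-1}-(r+1)\binom{r-2}{p}.$$

*Proof.* The Hilbert series of $R$ is
$$1+\frac{(r+1)T+(L^2-r-1)T^2}{(1-T)^3}.$$
Multiply it by $(1-T)^{r+1}$ and take the coefficient of $T^{p+1}$. By Theorem 4.1, this shows that the stated expression equals $\kappa_{p-1,2}-\kappa_{p,1}$. By Theorem 4.2, $\kappa_{p,1}=0$. $\square$

At the other end of the table, (4.1.1) and (4.1.2) give
$$\kappa_{p,2}=\binom{r+1-\delta}{p+2-\delta}\qquad\text{for } e\ge0\text{ and }p+2<b.$$
When $e=0$ this only restates property $N_p$. In that case the vanishing at the end of the first row carries the computation well beyond the point where $N_p$ fails.

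**Corollary 5.2.** *Let $X$ be decomposable with $e=0$, and let $L$ be as in Theorem 4.2. Then*
$$\kappa_{p,2}=2\binom{r+1-b}{p+2-b}\qquad\text{for }p+2<\gamma-\varepsilon .$$

*Proof.* Put $n=p+2$ and $\mathcal G=\wedge^{n-1}M_L\otimes L$. By Serre duality, the vanishing of $K_{r-n,1}(X,L)$ says that
$$H^2(\wedge^nM_L\otimes K)\to\wedge^nV\otimes H^2(K)$$
is an isomorphism. By (1.1), it follows that $H^2(\mathcal G\otimes K)=0$ and that $\wedge^nV\otimes H^1(K)$ surjects onto $H^1(\mathcal G\otimes K)$.

We have $K=\mathcal O(-C_0-C_\infty)$, where $C_\infty$ is a section disjoint from $C_0$. The map $H^1(K)\to H^1(\mathcal O_X)$ is zero, because $H^1(\mathcal O_X)$ injects into $H^1(\mathcal O_{C_0})$. Hence $H^1(\mathcal G\otimes K)\to H^1(\mathcal G)$ is zero as well, and
$$H^1(\mathcal G)\cong H^1(\mathcal G|_{C_0})\oplus H^1(\mathcal G|_{C_\infty}).$$
Formula (4.1.2) applies to both sections. $\square$

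(5.3) We expect Theorem 4.2 to hold with $\varepsilon=0$, but we have not proved this. On the exceptional lines, the curves $Y$ used above carry infinitely many pencils of the critical degree, so Proposition 2.1 does not apply.

We have also not treated the first row when $\delta=3$, or for the small classes omitted in Theorem 4.2. At least one exception occurs there. If $e=-1$ and $L\equiv3C_0$, then $r-\gamma=1$. Yet $L$ is normally generated and $h^0(2L)=21=\dim S^2H^0(L)$, so $X$ lies on no quadric.

## References

[Ba] D. Basu, *Vanishing of weight one syzygies of projective varieties*, arXiv:2511.12994.

[CCDL] W. Castryck, F. Cools, J. Demeyer & A. Lemmens, *Computing graded Betti tables of toric surfaces*, arXiv:1606.08181.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[EL1] L. Ein & R. Lazarsfeld, *Asymptotic syzygies of algebraic varieties*, Invent. Math. **190** (2012), 603–646.

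[EL2] L. Ein & R. Lazarsfeld, *The gonality conjecture on syzygies of algebraic curves of large degree*, Publ. Math. IHÉS **122** (2015), 301–313.

[G] M. Green, *Koszul cohomology and the geometry of projective varieties*, with an appendix by M. Green and R. Lazarsfeld, J. Differential Geom. **19** (1984), 125–171.

[GP1] F. J. Gallego & B. P. Purnaprajna, *Normal presentation on elliptic ruled surfaces*, J. Algebra **186** (1996), 597–625.

[GP2] F. J. Gallego & B. P. Purnaprajna, *Higher syzygies of elliptic ruled surfaces*, J. Algebra **186** (1996), 626–659.

[Ha] T. Harui, *The gonality and the Clifford index of curves on an elliptic ruled surface*, Arch. Math. **84** (2005).

[Ho1] Y. Homma, *Projective normality and the defining equations of ample invertible sheaves on elliptic ruled surfaces with $e\ge0$*, Natur. Sci. Rep. Ochanomizu Univ. **31** (1980), 61–73.

[Ho2] Y. Homma, *Projective normality and the defining equations of an elliptic ruled surface with negative invariant*, Natur. Sci. Rep. Ochanomizu Univ. **33** (1982), 17–26.

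[K] M. Kemeny, *Projecting syzygies of curves*, arXiv:1811.01105.

[L] R. Lazarsfeld, *Lectures on linear series*, in Complex Algebraic Geometry, IAS/Park City Math. Ser. **3**, Amer. Math. Soc., 1997.

[LLP] J. Lee, L. Li & J. Park, *Graded Betti numbers of general curves of large degree*, arXiv:2609.11161.

[M] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. **81** (1981), 153–175.

[NP] W. Niu & J. Park, *Effective gonality theorem on weight-one syzygies of algebraic curves*, arXiv:2405.13446.

[P1] E. Park, *On higher syzygies of ruled surfaces*, Trans. Amer. Math. Soc. **358** (2006), 3733–3749.

[P2] E. Park, *On higher syzygies of ruled surfaces II*, arXiv:math/0411022.

[Ra] J. Rathmann, *An effective bound for the gonality conjecture*, arXiv:1604.06072.
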